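\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\es}{\varnothing}
\newcommand{\sgeq}{\trianglerighteq}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\La}{\hat{\cL}}
\newcommand{\Ra}{\hat{\cR}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\hgt}{ht}

\title{A short proof of the epimorphism theorem for Countryman lines}
\author{Claude}
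\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polymeris and Mart\'inez-Ranero proved that, under $\MA$, an
$\aleph_1$-dense Countryman line maps monotonically onto each of its
$\aleph_1$-dense suborders, provided the two lines satisfy a condition on
the endpoints of their complementary intervals. We give a short and
self-contained proof. It forces with finite monotone maps, and the ccc is
verified directly, with one application of the $\Delta$-system lemma. The
target need not be dense or uncountable, so the strong surjectivity of normal
Countryman lines under $\MA$ becomes a special case.
\end{abstract}

\maketitle

\section{Introduction}

A map $f$ between linear orders is \emph{monotone} if $a\le b$ implies
$f(a)\le f(b)$, and a monotone surjection is called an \emph{epimorphism}. We
write $A\sgeq X$ when there is an epimorphism from $A$ onto $X$, and
$X\preceq A$ when $X$ embeds into $A$. Choosing a point in each fiber shows
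that the first relation implies the second. The order $A$ is \emph{strongly
surjective} if, conversely, $A\sgeq X$ for all nonempty $X\preceq A$. This note
concerns the passage from embeddings to epimorphisms for Countryman lines.

\subsection*{Historical and mathematical context}

An uncountable linear order is an \emph{Aronszajn line} if neither $\omega_1$,
nor its reverse, nor any uncountable set of reals embeds into it. It is a
\emph{Countryman line} if its square, ordered coordinatewise, is covered by
countably many chains. A nonempty order without endpoints is
\emph{$\aleph_1$-dense} if there are exactly $\aleph_1$ points between any two
of its points.

Shelah~\cite{Shelah} constructed Countryman lines in $\ZFC$.
Todorcevic~\cite[2.1.12]{Walks} essentially showed that under $\MA$ each of
them embeds into all of its uncountable suborders. Moore~\cite{Moore},
following Abraham and Shelah~\cite{AS}, obtained isomorphisms between suitable
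$\preceq$-comparable Countryman lines by a ccc forcing. Strongly surjective
orders were introduced by Camerlo, Carroy and Marcone~\cite{CCM}.
Soukup~\cite{Soukup} asked whether one can be Countryman, and whether $\MA$
yields an uncountable one. Polymeris and Mart\'inez-Ranero~\cite{PM} answered
both questions positively, and proved the general theorem on epimorphisms
stated below.

Several of these sources assert that $\MA$ makes any two Countryman lines
comparable up to reversal. This was recently refuted by
Polymeris~\cite{Polymeris} and by Moore and Todorcevic~\cite{MT}. The theorem
below assumes comparability and is not affected.

\subsection*{Main results}

A \emph{decomposition} of a linear order $L$ is an increasing continuous
sequence $D=\langle D_\xi:\xi<\omega_1\rangle$ of countable sets with union
$L$. For a set $S$, the \emph{complementary intervals} of $L\setminus S$ are
the maximal nonempty convex subsets of $L$ that miss $S$. Put
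$\xi\in\cL(L,D)$ if at least one complementary interval of $L\setminus D_\xi$
has a least element, and $\xi\in\La(L,D)$ if all of them do. Greatest elements
give $\cR(L,D)$ and $\Ra(L,D)$ in the same way.

\begin{theorem}[{\cite[Theorem~1.10]{PM}}]\label{thm:PM}
Assume $\MA$. Let $X\preceq A$ be $\aleph_1$-dense Countryman lines, with
decompositions $D^X$ and $D^A$. Suppose that there is a club
$E\subseteq\omega_1$ such that
\begin{equation}\label{eq:ends}\tag{$*$}
 \cL(A,D^A)\cap E\subseteq\La(X,D^X)
 \quad\text{and}\quad
 \cR(A,D^A)\cap E\subseteq\Ra(X,D^X).
\end{equation}
Then $A\sgeq X$.
\end{theorem}

If $X\preceq A$ and $A$ is Countryman, then $A\times X$ is covered by
countably many chains. So Theorem~\ref{thm:PM} is contained in the following
statement, which is the one we prove.

\begin{theorem}\label{thm:main}
Assume $\MA$. Let $A$ be an $\aleph_1$-dense Aronszajn line, and let $X$ be a
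nonempty linear order which is countable or Aronszajn. Suppose that $A\times X$
is covered by countably many chains, and that \eqref{eq:ends} holds for some
decompositions $D^A,D^X$ and some club $E$. Then $A\sgeq X$.
\end{theorem}

An Aronszajn line $C$ is \emph{normal} if it is $\aleph_1$-dense and
$\cL(C,D)=\cR(C,D)=\es$ for some decomposition $D$. For such a line
\eqref{eq:ends} is vacuous, and we recover the answer to Soukup's questions.

\begin{corollary}[{\cite[Corollary~3.2]{PM}}]\label{cor:srs}
Assume $\MA$. All normal Countryman lines are strongly surjective. In
particular, a strongly surjective Countryman line exists.
\end{corollary}

The proof of Theorem~\ref{thm:PM} in~\cite{PM} forces with finite maps defined
on closed intervals of $A$. It quotes the ccc of Moore's forcing, and transfers
it to the new poset by pressing down and analyzing branching patterns in an
associated tree. The density arguments then split into several cases, according
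to the position of endpoints. Our proof is simpler in three respects.
\begin{itemize}
\item Conditions are finite maps on points, not necessarily injective, which
preserve one ordinal-valued function. No tree is needed.
\item No chain condition is quoted. Ours follows from a short lemma about
chains in $A\times X$ and one $\Delta$-system, with no pressing down.
\item Both density arguments rest on the same one-point extension lemma, which
is the only place where \eqref{eq:ends} is used.
\end{itemize}

Several ingredients come from earlier work. Forcing with finite maps that
preserve splitting levels modulo a club is the method of~\cite{AS,Moore}. Our
function $h$ is an analogue for linear orders of the function $\Delta_E$ on
trees in~\cite[Section~3]{MT}, and Lemma~\ref{lem:extend} plays the part of
the restriction step in the density argument there. The endpoint clause of our
forcing, the reduction to neighbors, and the kind of elementarity facts in
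Lemmas~\ref{lem:cofinal} and~\ref{lem:inner} are adapted
from~\cite[Section~6]{PM}. Lemma~\ref{lem:chain} is a form of the known
principle that isomorphisms of Aronszajn lines respect splitting levels on a
club; see~\cite[Proposition~2.5]{MT}. Refining to a chain and forming a
$\Delta$-system of splitting levels are in the spirit
of~\cite[Section~2.1]{Walks} and~\cite{Moore}; see also~\cite[Remark~4.4]{MT}.
None of these results is used without proof.

\subsection*{Organization}

Section~\ref{sec:prelim} lists the classical facts we need, and
Section~\ref{sec:heights} introduces $h$. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:forcing} and Corollary~\ref{cor:srs} in
Section~\ref{sec:srs}.

\subsection*{Notation and prerequisites}

Products of linear orders always carry the coordinatewise partial order. We
write $[u,v]$ and $\left]u,v\right[$ for closed and open intervals. Two points
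of a finite subset of a linear order are \emph{neighbors} if no point of that
subset lies strictly between them. We use the statement of $\MA$, the
$\Delta$-system lemma (see~\cite{Kunen}) and the basic properties of countable
elementary submodels.

\section{Aronszajn and Countryman lines}\label{sec:prelim}

Apart from the existence of a Countryman line, we quote only the following;
see \cite[Theorem~5.4]{Trees} and \cite[Corollary~4.3]{Baumgartner}.

\begin{fact}
Countryman lines are Aronszajn, and Aronszajn lines have size~$\aleph_1$.
\end{fact}

The next lemma is standard.

\begin{lemma}\label{lem:basic}
Let $L$ be countable or Aronszajn, and let $S\subseteq L$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some countable subset of $S$ is cofinal and coinitial in $S$.
\item If $S$ is countable, then $L\setminus S$ has countably many
complementary intervals.
\end{enumerate}
\end{lemma}

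\begin{proof}
If (a) failed, $S$ would contain a copy of $\omega_1$ or of its reverse. For
(b), enumerate $S$ as $s_0,s_1,\dots$ and pick one point from each
complementary interval. The map $u\mapsto\sum_{s_n<u}2^{-n}$ embeds the chosen
points into $\mathbb R$, so there are only countably many.
\end{proof}

\section{Decompositions and heights}\label{sec:heights}

Fix $A$, $X$, $D^A$, $D^X$ and $E$ as in Theorem~\ref{thm:main}, and chains
$K_m$ $(m<\omega)$ covering $A\times X$. Neither $\MA$ nor \eqref{eq:ends} is
used in this section. The letter $L$ stands for either $A$ or $X$.

Let $\theta$ be a large regular cardinal. Take a continuous increasing chain
$\langle M_\nu:0<\nu<\omega_1\rangle$ of countable elementary submodels of
$H(\theta)$ such that $M_\nu\in M_{\nu+1}$ and all the objects just fixed
belong to $M_1$. Set $M_0=\es$. For $\nu>0$ and
$\delta_\nu=M_\nu\cap\omega_1$, elementarity gives
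\begin{equation}\label{eq:trace}
 \delta_\nu\in E\qquad\text{and}\qquad L\cap M_\nu=D^L_{\delta_\nu}.
\end{equation}
By elementarity and Lemma~\ref{lem:basic}(a), we also have:
\begin{equation}\label{eq:cof}
 \text{if $S\subseteq L$ and $S\in M_\nu$, then $S\cap M_\nu$ is cofinal and
 coinitial in $S$.}
\end{equation}

\begin{definition}
A \emph{$\nu$-interval} of $L$ is a complementary interval of
$L\setminus M_\nu$. The \emph{height} $\hgt(u)$ of $u\in L$ is the ordinal
$\nu$ with $u\in M_{\nu+1}\setminus M_\nu$. For $u\le v$ in $L$ put
\[
 h(u,v)=h(v,u)=\min\{\hgt(w):w\in[u,v]\}.
\]
\end{definition}

Thus $h(u,u)=\hgt(u)$, and the only $0$-interval is $L$. We shall use three
properties of $h$.
\begin{enumerate}[label=(H\arabic*)]
\item $h(u,v)\ge\nu$ if and only if $u$ and $v$ lie in a common
$\nu$-interval. If they do, and one of them has height $\nu$, then
$h(u,v)=\nu$.
\item If $u\le v\le w$, then $h(u,w)=\min\{h(u,v),h(v,w)\}$.
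\item If $h(u,v)<h(v,w)$, then $h(u,w)=h(u,v)$, and $u$ is either strictly
below both $v$ and $w$ or strictly above both.
\end{enumerate}
The first two are immediate. For the third, let $\nu=h(v,w)$. Then $v$ and $w$
lie in a $\nu$-interval which omits $u$. So $u$ is on the same side of both,
and the closed intervals from $u$ to $v$ and from $u$ to $w$ have the same
points of height less than $\nu$.

\begin{lemma}\label{lem:cofinal}
The points of height $\nu$ in a $\nu$-interval are cofinal and coinitial in
it. In particular, an endpoint of a $\nu$-interval has height $\nu$.
\end{lemma}

\begin{proof}
The set of $\nu$-intervals of $L$ is countable and belongs to $M_{\nu+1}$.
Hence each $\nu$-interval belongs to $M_{\nu+1}$, and \eqref{eq:cof} applies.
\end{proof}

Call a point of height $\nu$ a \emph{left point} if it is the least element of
its $\nu$-interval, a \emph{right point} if it is the greatest, and an
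\emph{inner point} if it is neither.

\begin{lemma}\label{lem:inner}
Let $u<v$ in $A$, let $\nu=h(u,v)$, and let $\nu\le\mu<\omega_1$. There is an
inner point $w\in\left]u,v\right[$ of height $\mu$ with $h(u,w)=h(w,v)=\nu$.
\end{lemma}

\begin{proof}
Pick $s\in[u,v]$ of height $\nu$. By symmetry we may assume $s<v$. Applying
\eqref{eq:cof} to the set of points above $s$, we find $t\in M_{\nu+1}$ with
$s<t\le v$. The interval $\left]s,t\right[$ is uncountable, while $M_\mu$ and
the set of $\mu$-intervals are countable. So some $\mu$-interval contains three
points $w'<w<w''$ of $\left]s,t\right[$. As $s,t,M_\mu\in M_{\mu+1}$, we can
choose these points in $M_{\mu+1}$. Then $w$ is inner of height $\mu$. Since
$s\in[u,w]$ and $t\in[w,v]$, we have $h(u,w)=h(w,v)=\nu$.
\end{proof}

All that we need from the Countryman property is the following.

\begin{lemma}\label{lem:chain}
Suppose $(a,x),(b,y)\in K_m$, with $a\ne b$ and $x\ne y$. Then $a<b$ if and
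only if $x<y$, and $h(a,b)=h(x,y)$.
\end{lemma}

\begin{proof}
The first assertion holds because $K_m$ is a chain. Say $a<b$ and $x<y$. It
remains to show that $M_\nu$ meets $[a,b]$ exactly when it meets $[x,y]$.

Let $z\in[x,y]\cap M_\nu$. By symmetry under reversal of both orders, we may
assume $z<y$. The set
\[
 S=\{c\in A:(c,z')\in K_m\text{ for some }z'\le z\}
\]
belongs to $M_\nu$ and contains $a$. Every $c\in S$ satisfies $c\le b$, since
$(c,z')$ is comparable with $(b,y)$ and $z'<y$. By \eqref{eq:cof}, some element
of $S\cap M_\nu$ lies in $[a,b]$. For the converse, exchange $A$ and $X$.
\end{proof}

\section{Forcing epimorphisms}\label{sec:forcing}

\begin{definition}\label{df:P}
Let $P$ be the set of nonempty finite monotone partial functions $p$ from $A$
to $X$ such that, for all $a,b\in\dom(p)$,
\begin{enumerate}[label=(\roman*)]
\item $h(a,b)=h(p(a),p(b))$;
\item if $a$ is a left point then so is $p(a)$, and likewise for right points.
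\end{enumerate}
We order $P$ by reverse inclusion.
\end{definition}

For $a=b$, clause (i) says that $p$ preserves heights. By (H2), a monotone map
that preserves heights satisfies (i) as soon as it does so for neighbors in its
domain. We use this whenever we add points to a condition. Since $A$ has no
endpoints, any pair $(a,x)$ of points of height $0$ forms a condition, so $P$
is nonempty.

\subsection{The chain condition}

\begin{lemma}\label{lem:ccc}
$P$ is ccc.
\end{lemma}

\begin{proof}
Let $H\subseteq P$ be uncountable. For $p\in H$ let
\[
 F_p=\{h(a,b):a,b\in\dom(p)\},
\]
a finite set which contains the heights of all points used by $p$. By the
$\Delta$-system lemma we may assume that $F_p\cap F_q=F$ for all distinct
$p,q\in H$. Fix $\gamma<\omega_1$ with $F\subseteq\gamma$. After discarding
countably many conditions, $F_p\cap\gamma=F$ for all $p\in H$.

There are countably many points of height less than $\gamma$, countably many
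$\gamma$-intervals, and countably many chains $K_m$. So we may shrink $H$ to an
uncountable set for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item The pairs of height less than $\gamma$ in $p$ form a fixed set $r$, and
$p\setminus r=\{(a_i^p,x_i^p):i<n\}$ for a fixed $n>0$.
\item The points $a_0^p$, for $p\in H$, lie in a single $\gamma$-interval.
\item For each $i,j<n$, the pairs $(a_i^p,x_j^p)$, for $p\in H$, lie in a
single chain $K_m$.
\end{enumerate}

Take distinct $p,q\in H$. We show that $p\cup q\in P$. The heights occurring in
$p\setminus r$ and in $q\setminus r$ belong to the disjoint sets
$F_p\setminus F$ and $F_q\setminus F$, so these two maps have no point in
common in either coordinate. By (c) and Lemma~\ref{lem:chain}, there is an
ordinal $\rho$ such that, for all $i,j<n$,
\begin{equation}\label{eq:rho}
 h(a_i^p,a_i^q)=\rho=h(x_j^p,x_j^q)
 \qquad\text{and}\qquad
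 a_i^p<a_i^q\iff x_j^p<x_j^q.
\end{equation}
By (b), $\rho\ge\gamma$, and so $\rho\notin F=F_p\cap F_q$. Exchanging $p$ and
$q$ if necessary, assume $\rho\notin F_p$.

Clause (ii) is inherited from $p$ and $q$. To check (i) and monotonicity, we
only have to compare a pair $(a,x)\in p\setminus r$ with a pair
$(b',y')\in q\setminus r$. Let $(b,y)\in p\setminus r$ have the same index as
$(b',y')$, and let $\sigma=h(a,b)=h(x,y)$. Then $\sigma\in F_p$, so
$\sigma\ne\rho$.

If $\sigma<\rho$, apply (H3) to $a,b,b'$ and to $x,y,y'$. It gives $a\ne b$,
$x\ne y$, and
\[
 h(a,b')=\sigma=h(x,y'),\qquad a<b'\iff a<b\iff x<y\iff x<y'.
\]
If $\rho<\sigma$, apply (H3) to $b',b,a$ and to $y',y,x$. Together with
\eqref{eq:rho}, it gives
\[
 h(a,b')=\rho=h(x,y'),\qquad a<b'\iff b<b'\iff y<y'\iff x<y'.
\]
Hence $p\cup q\in P$.
\end{proof}

\subsection{The dense sets}

Let $p\in P$, and let $I$ be a $\nu$-interval of $A$ that meets $\dom(p)$. By
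(i) and (H1), there is a unique $\nu$-interval $J$ of $X$ such that
\[
 b\in I\iff p(b)\in J\qquad\text{for all }b\in\dom(p).
\]
We say that $p$ \emph{matches} $I$ with $J$. Every $\nu$-interval that meets
$\ran(p)$ arises in this way. The hypotheses and the forcing are invariant
under reversing both orders, so the next lemma also holds with left and right
exchanged.

\begin{lemma}\label{lem:extend}
Suppose $p$ matches the $\nu$-intervals $I$ and $J$, and let
$b=\min(I\cap\dom(p))$. Let $a\in I$ and $x\in J$ satisfy $a<b$ and
$x\le p(b)$. Then there are $c\in I$ and $z\in J$, both of height $\nu$, such
that $c\le a$, $z\le x$ and $p\cup\{(c,z)\}\in P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cofinal}, choose $c\le a$ in $I$ and $z\le x$ in $J$ of
height $\nu$, taking $z=\min J$ if this minimum exists. The points of $\dom(p)$
below $b$ lie below $I$, and their images lie below $J$. So $p\cup\{(c,z)\}$ is
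monotone.

The right neighbor of $c$ is $b$, and $h(c,b)=\nu=h(z,p(b))$ by (H1). If $c$
has a left neighbor $d$, then $h(d,b)=h(p(d),p(b))<\nu$, and (H3) gives
\[
 h(d,c)=h(d,b)=h(p(d),p(b))=h(p(d),z).
\]
This proves (i). Since $c<b\in I$, the point $c$ is not a right point. Suppose
it is a left point. Then $\nu>0$, as $A$ has no least element, and
$\delta_\nu\in\cL(A,D^A)\cap E$ by \eqref{eq:trace}. By \eqref{eq:ends}, $J$
has a least element, so $z$ is a left point. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:onto}
For each $x\in X$, the conditions with $x$ in their range are dense.
\end{lemma}

\begin{proof}
Let $p\in P$ with $x\notin\ran(p)$, and put $\nu=\max\{h(x,y):y\in\ran(p)\}$.
The $\nu$-interval $J$ containing $x$ meets $\ran(p)$, so $p$ matches some $I$
with $J$.

We first arrange that $J\cap\ran(p)$ has points on both sides of $x$. Suppose,
say, that it lies entirely above $x$, and let $b=\min(I\cap\dom(p))$. If $b$
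were the least element of $I$, it would be a left point of height $\nu$. The
same would then hold for $p(b)$, contrary to $x<p(b)$. So there is $a<b$ in
$I$, and Lemma~\ref{lem:extend} adds to the range a point $z\le x$ of $J$ of
height $\nu$. If $z=x$ we are done. Otherwise replace $p$ by this extension,
which does not change $\nu$.

Now take neighbors $b<b'$ in $\dom(p)$ with $p(b)<x<p(b')$. Both images lie in
$J$, so $h(p(b),x)=h(x,p(b'))=\nu$ by the maximality of $\nu$. Hence
$h(b,b')=\nu\le\hgt(x)$. Lemma~\ref{lem:inner} gives an inner point
$c\in\left]b,b'\right[$ with $\hgt(c)=\hgt(x)$ and $h(b,c)=h(c,b')=\nu$. Then
$p\cup\{(c,x)\}\in P$.
\end{proof}

Say that $p$ \emph{covers} $a\in A$ if there are $b\le a\le b'$ in $\dom(p)$
with $p(b)=p(b')$.

\begin{lemma}\label{lem:total}
For each $a\in A$, the conditions that cover $a$ are dense.
\end{lemma}

\begin{proof}
Let $p\in P$ with $a\notin\dom(p)$, and put $\nu=\max\{h(a,b):b\in\dom(p)\}$.
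Then $p$ matches the $\nu$-interval $I$ containing $a$ with some $J$.

Again we arrange that $I\cap\dom(p)$ has points on both sides of $a$. If, say,
it lies entirely above $a$, with least element $b$, apply
Lemma~\ref{lem:extend} with $x=p(b)$. This adds to the domain a point $c\le a$
of $I$ of height $\nu$. If $c=a$ we are done. Otherwise replace $p$ by this
extension, which does not change $\nu$.

Now take neighbors $b<b'$ in $\dom(p)$ with $b<a<b'$. Both lie in $I$, so
$h(b,a)=h(a,b')=\nu$. Hence $h(p(b),p(b'))=\nu$, and there is
$z\in[p(b),p(b')]$ of height $\nu$. By Lemma~\ref{lem:inner}, choose inner
points $c\in\left]b,a\right[$ and $c'\in\left]a,b'\right[$ of height $\nu$. The
map $q=p\cup\{(c,z),(c',z)\}$ is monotone. By (H1), $h$ takes the value $\nu$
on each of the three new pairs of neighbors, and on their images. So $q\in P$,
and $q$ covers $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
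By Lemma~\ref{lem:ccc} and $\MA$, some filter $G\subseteq P$ meets the
$\aleph_1$ dense sets of Lemmas~\ref{lem:onto} and~\ref{lem:total}. Then
$g=\bigcup G$ is a monotone map from a subset of $A$ onto $X$. For each
$a\in A$ choose $a^-\le a\le a^+$ in $\dom(g)$ with $g(a^-)=g(a^+)$, and let
$f(a)$ be this common value. If $a\le b$, then $a^-\le b^+$, and so
$f(a)\le f(b)$. Moreover $f$ extends $g$, because $g$ is monotone. Thus $f$ is
an epimorphism from $A$ onto $X$.
\end{proof}

\section{Strongly surjective Countryman lines}\label{sec:srs}

For the existence assertion in Corollary~\ref{cor:srs} we need a normal
Countryman line. The following folklore fact (see~\cite[Lemma~2.5]{PM}) has a
quick proof from Lemma~\ref{lem:inner}.

\begin{lemma}\label{lem:normal}
Every Countryman line $C$ has a normal suborder.
\end{lemma}

\begin{proof}
Declare two points of $C$ equivalent if only countably many points lie between
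them. The classes are convex, and they are countable by
Lemma~\ref{lem:basic}(a). Choosing one point from each class and deleting any
endpoints, we obtain an $\aleph_1$-dense $A\subseteq C$. Apply
Section~\ref{sec:heights} with $X=A$, any decomposition and any club. Let $N$
be the set of inner points of $A$. By Lemma~\ref{lem:inner}, $N$ is
$\aleph_1$-dense.

Consider the decomposition $\langle N\cap M_\nu:\nu<\omega_1\rangle$ of $N$. By
Lemma~\ref{lem:inner}, points of different $\nu$-intervals of $A$ are separated
by an inner point of height less than $\nu$. So the complementary intervals of
$N\setminus M_\nu$ are the nonempty sets $I\cap N$, where $I$ is a
$\nu$-interval of $A$. A point $u\in I\cap N$ is not an endpoint of $I$, by
Lemma~\ref{lem:cofinal}. Hence Lemma~\ref{lem:inner} gives points of $I\cap N$
on both sides of $u$, and $I\cap N$ has no endpoints.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:srs}]
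Let $C$ be a normal Countryman line and let $X\subseteq C$ be nonempty. Then
$X$ is countable or Aronszajn, and $C\times X$ is covered by countably many
chains. For a decomposition of $C$ witnessing normality, the left sides in
\eqref{eq:ends} are empty. So $C\sgeq X$ by Theorem~\ref{thm:main}. Normal
Countryman lines exist by~\cite{Shelah} and Lemma~\ref{lem:normal}, since an
uncountable suborder of a Countryman line is Countryman.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} does not assume that $X$ embeds into $A$, and for this
reason it also contains Todorcevic's minimality theorem. Assume $\MA$, let $C$
be Countryman, and let $B\subseteq C$ be uncountable. Take a normal
$N\subseteq B$. Since $N\times C\subseteq C\times C$, the theorem gives
$N\sgeq C$, and therefore $C\preceq B$.

In~\cite{PM}, Theorem~\ref{thm:PM} is combined with further arguments to obtain
an infinite decreasing chain of Countryman lines under $\MA$, and a two element
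basis for the Aronszajn lines under $\PFA$, both with respect to epimorphisms.
We have not changed those arguments. The same paper asks whether $\PFA$ yields
a strongly surjective universal Aronszajn line. Theorem~\ref{thm:main} does not
decide this, since the square of such a line is not covered by countably many
chains.

\end{document}
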